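\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{A power saving in the polynomial Erd\H{o}s similarity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $a_n=2^{-2^{n^2}}$ and $0<\varepsilon<1$. We prove that for every set $E\subset\R$ of positive measure, there is a nonconstant polynomial $P$ of degree at most $35/\varepsilon$ such that, for every $N$, at most $O_\varepsilon(N^\varepsilon)$ of the values $P(a_1),\ldots,P(a_N)$ lie outside $E$. This gives a partial answer to the polynomial Erd\H{o}s similarity problem. Whether the exceptional terms can be removed altogether is left open.
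\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Steinhaus~\cite{S20}, a subset of $\R$ of positive Lebesgue measure contains an affine copy $x+\lambda A$, with $\lambda\ne0$, of each finite set $A$. The \emph{Erd\H{o}s similarity conjecture}~\cite{Erdos74} predicts that no infinite set has a copy in all sets of positive measure. The essential case is that of a sequence decreasing to zero, and rapidly decreasing sequences are the hardest.

Falconer~\cite{Falconer84} and Eigen~\cite{Eigen85} confirmed the conjecture when $a_{n+1}/a_n\to1$. Bourgain~\cite{Bourgain87} treated sums of three infinite sets, and Kolountzakis~\cite{K97} treated sets with large, well-spaced finite subsets. More history can be found in~\cite{Sve01,JLM}. Recent preprints cover geometric progressions~\cite{OpenAI26}, null sequences with ratios bounded below~\cite{JX26}, uncountable sets~\cite{Yav26}, and further sumsets~\cite{MY26}.

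This paper concerns the version in which affine maps are replaced by polynomials. Burgin and Yip~\cite[Question~1.2]{BY26} posed it as follows.

\begin{question}\label{q}
Given a sequence $a_1>a_2>\cdots$ tending to $0$, is there a set $E\subset[0,1]$ of positive measure such that $\{P(a_n):n\ge1\}\not\subset E$ for every nonconstant real polynomial $P$?
\end{question}

They obtained such a set for the sequences satisfying the spacing condition of Kolountzakis, and they proved a version for iterated sumsets and polynomials of bounded degree. These results say nothing about very sparse sequences. For an arbitrary sequence, one can exclude almost every affine copy~\cite{K97}, and Kulkarni and Mora Cu\'ellar~\cite{KM26} have refined the size of the remaining set of parameters. In the direction of embedding, Feng, Lai, and Xiong~\cite{FLX24} showed that every set of positive measure contains a bi-Lipschitz image of any sequence with $\limsup a_{n+1}/a_n<1$. A bi-Lipschitz map can be adjusted at each term separately, whereas a polynomial has only finitely many coefficients with which to place infinitely many points.

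We show that, for a sparse sequence, finitely many coefficients are enough to place all terms outside a very thin set of indices.

\begin{theorem}\label{thm:main}
Let $a_n=2^{-2^{n^2}}$ and $0<\varepsilon<1$. There is a constant $C_\varepsilon$ with the following property. For every measurable set $E\subset\R$ of positive measure, there is a nonconstant real polynomial $P$ of degree at most $35/\varepsilon$ such that
\begin{equation}\label{eq:main}
 \sum_{n:\,P(a_n)\notin E}n^{-\varepsilon}\le C_\varepsilon .
\end{equation}
In particular, $\#\{n\le N:P(a_n)\notin E\}\le C_\varepsilon N^{\varepsilon}$ for all $N\ge1$.
\end{theorem}

Theorem~\ref{thm:main} falls short of a negative answer to Question~\ref{q}, for which the sum in~\eqref{eq:main} would have to be empty. It does rule out every version of the question that asks for $N^c$ omitted terms with a fixed $c>0$. The polynomial has to be chosen with care, since a typical one obeys no bound of the form $o(N)$ that is independent of $E$. We prove this in Section~\ref{sec3}.

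\section{Proof of the main theorem}
Write $|E|$ for Lebesgue measure and $z_\pm=\max\{\pm z,0\}$. Put
\[
 \ell_n=2^{n^2},\qquad \theta=\varepsilon/2,\qquad R=\lfloor14/\theta\rfloor+4,\qquad d=R+3,\qquad D=d+3 .
\]
Thus $a_n=2^{-\ell_n}$ and $d\le35/\varepsilon$. All constants $C$, and all implied constants, depend only on $\varepsilon$. We fix an integer $n_0$ that is sufficiently large in terms of these constants.

Let $V$ be the $d$-dimensional space of real polynomials $p(t)$ of degree at most $d$ with $p(0)=0$. Let $\|p\|$ be the sum of the absolute values of the coefficients, so that $|p(a_n)|\le a_n\|p\|$. Set
\[
 C_0=2\log(10\cdot2^{d+1}),\qquad p_0(t)=(C_0+1)t,\qquad \mathcal B=\{p\in V:\|p-p_0\|\le C_0\}.
\]
The ball $\mathcal B$ does not contain $0$. Most of our work goes into a finite form of the theorem.

\begin{proposition}\label{prop:finite}
Let $E\subset[0,1]$ be compact with $|E|\ge3/4$. For every $N_1\ge n_0$, there are $x\in[0,1]$ and $p\in\mathcal B$ such that
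\begin{equation}\label{eq:finite}
 \sum_{n=n_0}^{N_1}n^{-\varepsilon}\,\one_{E^c}\bigl(x+p(a_n)\bigr)\le C .
\end{equation}
\end{proposition}

For fixed $x$, we regard $y_n=x+p(a_n)$ as a function of $p\in V$. We construct a density on $V$ that pushes each $y_n$ into $E$, one range of scales at a time. In a range where little pushing is needed, a single kernel handles all points. Otherwise we handle the last point with the lowest available coefficient of $p$, and pass the higher coefficients to the other points. This can be repeated only a bounded number of times, so each point must ignore some scales. The ignored scales produce the exceptions in~\eqref{eq:finite}.

Several ingredients are standard. The density is modeled on Riesz products. Truncating a product is a familiar way to exploit limited independence; see for instance~\cite{GY20}. We shift a grid at random to avoid its boundaries, as in~\cite{NTV03}, and we count ignored scales in the manner of the heavy-path decomposition of a tree~\cite{ST83}.

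\subsection{A kernel for one block of scales}
Fix $x\in[0,1)$ and $\tau\in\Z$. For $n\ge n_0-1$, an \emph{$n$-block} is an interval of integers $J=[u,v)$ with $u\equiv\tau\pmod{\ell_{n+1}}$ and $v=u+\ell_{n+1}$. Its \emph{core} is $[u+D\ell_n,v-D\ell_n)$. For $n\ge n_0$, each $n$-block is the union of $2^{2n+1}$ consecutive $(n-1)$-blocks, called its \emph{children}.

A function $\Phi\ge0$ on an affine subspace of $V$ is \emph{$\lambda$-regular} if $\Phi(p)\le e^{\lambda\|p-p'\|}\Phi(p')$ for all $p,p'$. We use the same term on $\R$. Regularity constants add under multiplication. A \emph{weight} is a nonnegative integrable function.

Let $J=[u,v)$ be an $n$-block. Call the dyadic intervals of length $2^{-u}a_n^{D}$ \emph{coarse}, and those of length $2^{-v}a_n^{-D}$ \emph{fine}. A function $h:\R\to(0,\infty)$ is \emph{adapted to $J$} if it is constant on fine intervals, has mean $1$ on coarse intervals, and satisfies $|\log h|\le\ell_{n+1}^2$. For such a function, define
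\[
 \widetilde h(y)=\inf_{z\in\R}h(z)\exp\bigl(2^va_n^2|y-z|\bigr).
\]
We have $\widetilde h(y)=h(y)$ unless $y$ is within $2\ell_{n+1}^22^{-v}a_n^{-2}$ of an endpoint of a fine interval. This excludes a proportion at most $4\ell_{n+1}^2a_n^{D-2}\le a_n$ of each fine interval. Hence
\begin{equation}\label{eq:minorant}
\begin{gathered}
 \widetilde h\le h,\qquad \widetilde h\text{ is $2^va_n^2$-regular},\\
 \text{and the mean of $\widetilde h$ on each coarse interval lies in $[1-a_n,1]$.}
\end{gathered}
\end{equation}

A polynomial $Q$ is \emph{$n$-admissible} if
\begin{equation}\label{eq:Q}
 Q(t)=\prod_{i=1}^r(t-b_i)\prod_{m\in M}(t-a_m),
\end{equation}
where $1\le r\le R$, $b_1=0$, all $b_i$ lie in $[0,a_{n+1}]$, and $M\subset\{n_0,\ldots,n\}$ has at most two elements. Let $V_Q$ be the space of multiples of $Q$ in $V$. For $m\in M$, the function $y_m$ is constant on every coset of $V_Q$. Finally, put $\psi(h)=\min\{(h-1)^2,|h-1|\}$.

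\begin{lemma}\label{lem:block}
Let $n\ge n_0$, and let $h_{n_0},\ldots,h_n$ be adapted to the $n$-block $J=[u,v)$. There is a bounded $2^va_n$-regular function $K$ on $V$, equal to $1$ if all $h_l\equiv1$, with the following property. Let $Q$ be $n$-admissible, let $X$ be a coset of $V_Q$, and let $\Phi$ be a $2^u$-regular weight on $X$. Then
\begin{equation}\label{eq:block-upper}
 \int_XK\Phi\le e^{\sqrt{a_n}}\prod_{m\in M}h_m(y_m)\int_X\Phi .
\end{equation}
If $Q=t^r$, then also, for a constant $C_1$ depending only on $\varepsilon$,
\begin{equation}\label{eq:block-lower}
 \int_X\Phi\le e^{\sqrt{a_n}}\int_XK\Phi+C_1n^6\sum_{l<l'}\int_X\psi(h_l(y_l))\,\psi(h_{l'}(y_{l'}))\,\Phi .
\end{equation}
\end{lemma}

\begin{proof}
We write $h_l$ for $h_l(y_l)$, and set $\delta_l=h_l-1$ and $\psi_l=\psi(h_l)$. For $M$ as in~\eqref{eq:Q}, let $h_M=\prod_{m\in M}h_m$ and $\widetilde h_M=\prod_{m\in M}\widetilde h_m$. Our starting point is
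\[
 T=1+\sum_l\delta_l+\sum_{l<l'}\delta_l\delta_{l'} .
\]
We first check that
\begin{equation}\label{eq:negative}
 T_-\le14n^4\sum_{l<l'}\psi_l\psi_{l'} .
\end{equation}
If there is only one index, then $T>0$. Otherwise, let $|\delta_i|\ge|\delta_k|$ be the two largest of the $|\delta_l|$ at the given point. If $|\delta_i|\le1/(2n)$, then again $T>0$. So assume $|\delta_i|>1/(2n)$, which gives $\psi_i\ge|\delta_i|/(2n)\ge1/(4n^2)$. Separating the terms containing $\delta_i$, we get
\[
 T=h_i(1+\sigma_1)+\sigma_2,\qquad |\sigma_1|\le n|\delta_k|,\qquad|\sigma_2|\le n^2\delta_k^2 .
\]
If $|\delta_k|\le1/n$, then $T_-\le n^2\delta_k^2\le4n^4\psi_i\psi_k$. If $|\delta_k|>1/n$, then $|T|\le7n^2|\delta_i\delta_k|\le14n^4\psi_i\psi_k$. This proves~\eqref{eq:negative}.

For each of the at most $n^2$ sets $M$, let
\[
 Q_M=t^R\prod_{m\in M}(t-a_m),\qquad W_M=\{(\alpha+\beta t)Q_M:\alpha,\beta\in\R\}\subset V .
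\]
Extend $(\alpha,\beta)$ linearly to $V$, and tile each coset of $W_M$ by the grid of squares of side $2^{-u}a_n^2$ in these coordinates. Let $A_M$ be the operator that averages over the tiles.

For distinct $l,l'\notin M$, we have $|Q_M(a_l)|,|Q_M(a_{l'})|\ge a_n^{R+2}$ and $|a_l-a_{l'}|\ge a_n$. Therefore
\begin{equation}\label{eq:inverse}
 z\mapsto(z(a_l),z(a_{l'}))\text{ maps $W_M$ onto $\R^2$, with inverse of norm $O(a_n^{-d})$.}
\end{equation}
On a coset of $W_M$, the preimage under $(y_l,y_{l'})$ of a product of coarse intervals thus has diameter $O(2^{-u}a_n^3)$, and $h_lh_{l'}$ has mean $1$ on it. Comparing a tile with the preimages that it contains and with those that it meets, we obtain
\begin{equation}\label{eq:equi}
 A_M(h_lh_{l'})=1+O(a_n),\qquad A_Mh_l=1+O(a_n).
\end{equation}
The second estimate follows in the same way, using only the variable $\alpha$. By~\eqref{eq:minorant}, both estimates also hold for the functions $\widetilde h_l$. The terms of $T$ involving only indices in $M$ add up to $h_M$, so
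\begin{equation}\label{eq:AT}
 |A_MT-h_M|\le Cn^2a_n\prod_{m\in M}(1+h_m).
\end{equation}

Let $\phi$ be the probability density on $V$ proportional to $\exp(-2^va_n\|z\|)$, and define
\[
 K'=T_+\prod_M\min\Bigl\{1,\frac{\widetilde h_M}{A_MT_+}\Bigr\},\qquad K=K'*\phi,
\]
where a minimum with zero denominator is read as $1$. Then $K$ is bounded and $2^va_n$-regular, and $K\equiv1$ if all $h_l\equiv1$. Moreover, $A_MK'\le\widetilde h_M$ for every $M$.

To prove~\eqref{eq:block-upper}, let $q=\alpha+\beta t$ be uniformly random subject to $|\alpha|,|\beta|\le2^{-u}a_n$. Covering this square by tiles gives $\mathbb E\,K'(p+qQ_M)\le(1+Ca_n)\widetilde h_M(p)$ for every $p\in V$. Since $\widetilde h_M$ is $2^{v+1}a_n^2$-regular, we have $\widetilde h_M*\phi\le(1+Ca_n)\widetilde h_M$. Hence the same bound holds for $K$. Now put $Q'=t^{R-r}Q$. Then
\[
 \|qQ'-qQ_M\|\le C2^{-u}a_{n+1}=C2^{-v},
\]
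so the regularity of $K$ gives $\mathbb E\,K(p+qQ')\le(1+Ca_n)h_M(p)$. We also have $qQ'\in V_Q$ and $\Phi(p+qQ')\le(1+Ca_n)\Phi(p)$ on $X$. Inequality~\eqref{eq:block-upper} now follows from the identity $\int_XK\Phi=\int_X\mathbb E\,(K\Phi)(p+qQ')\,dp$.

Next let $Q=t^r$. Every $W_M$ is contained in $V_Q$, and $\Phi$ varies by a factor $1+O(a_n)$ on each tile. Thus
\begin{equation}\label{eq:swap}
 \int_XF\Phi=(1+O(a_n))\int_X(A_MF)\Phi\qquad(F\ge0).
\end{equation}
By~\eqref{eq:AT} and~\eqref{eq:swap} with $M=\varnothing$, we have $\int_XT_+\Phi\ge(1-Cn^2a_n)\int_X\Phi$. Also,
\[
 T_+-K'\le\sum_MT_+\Bigl(1-\frac{\widetilde h_M}{A_MT_+}\Bigr)_+,
\]
and applying $A_M$ to the term indexed by $M$ gives
\[
 (A_MT_+-\widetilde h_M)_+\le A_MT_-+|A_MT-h_M|+(h_M-\widetilde h_M).
\]
To integrate the last two terms, use~\eqref{eq:AT}, and then use~\eqref{eq:swap} and~\eqref{eq:equi} for the operator $A_\varnothing$. They contribute at most $Cn^2a_n\int_X\Phi$. Together with~\eqref{eq:negative}, this yields
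\[
 \int_XK'\Phi\ge(1-Cn^4a_n)\int_X\Phi-Cn^6\sum_{l<l'}\int_X\psi_l\psi_{l'}\Phi .
\]

Apply this inequality on $X-z$ with the weight $\Phi(\cdot+z)$, and integrate against $\phi(z)$. By~\eqref{eq:inverse}, some $z'\in W_\varnothing$ with $\|z'\|\le Ca_n^{-d}\|z\|$ agrees with $z$ at $a_l$ and $a_{l'}$. Consequently,
\[
 \int_X(\psi_l\psi_{l'})(p-z)\Phi(p)\,dp=\int_X(\psi_l\psi_{l'})(p)\Phi(p+z')\,dp
 \le e^{C2^ua_n^{-d}\|z\|}\int_X\psi_l\psi_{l'}\Phi .
\]
The exponential has integral at most $2$ against $\phi$, because $v-u=2^{2n+1}\ell_n$. This proves~\eqref{eq:block-lower}.
\end{proof}

\subsection{Selecting the scales}
Let $E$ be as in Proposition~\ref{prop:finite}. Fix $N\ge N_1$, and let $J_N$ be the $N$-block containing $0$. For $j\ge0$, let $f_j(y)$ be the density of $E$ in the dyadic interval of length $2^{-j}$ containing $y$. Define
\[
 \rho_{n,j}=\frac{f_{j+1}+1/n}{f_j+1/n}.
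\]
This function takes values in $[1/(n+1),2]$. It is constant on dyadic intervals of length $2^{-j-1}$ and has mean $1$ on those of length $2^{-j}$.

Let $\Delta_n(x)$ be the dyadic interval of length $a_n$ containing $x$. Let $\varphi_n$ be the probability density on $\R$ whose value on $\Delta_n(x)+ia_n$ is proportional to $e^{-|i|/4}$, for $i\in\Z$. Once a finite set $S_n$ of integers $j\ge\ell_n$ has been chosen, we put, for $I\subset\Z$,
\[
 h_{n,I}=\prod_{j\in S_n\cap I}\rho_{n,j},\qquad g_n=h_{n,\Z},\qquad w_n(I)=\int_\R g_n\log(h_{n,I})\,\varphi_n .
\]
If $I=[u,v)$, the factors of $g_n$ with $j\ge v$ average out. Since
\begin{equation}\label{eq:entropy}
 \tfrac14\psi(h)\le h\log h-h+1\le(h-1)^2\qquad(h\ge0),
\end{equation}
it follows that $w_n$ is a nonnegative measure on $\Z$ and that
\begin{equation}\label{eq:psi-w}
 \int_\R h_{n,(-\infty,u)}\,\psi(h_{n,I})\,\varphi_n\le4w_n(I).
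\end{equation}
Furthermore,
\begin{equation}\label{eq:total}
 w_n(\Z)\le n .
\end{equation}
Indeed, the numbers $\mu_j=\int h_{n,(-\infty,j)}f_j\varphi_n$ lie in $[0,1]$, and $\mu_{j+1}=\mu_j$ for $j\notin S_n$. For $j\in S_n$, inequality~\eqref{eq:entropy} gives
\[
 \mu_{j+1}-\mu_j=\int h_{n,(-\infty,j)}\Bigl(f_j+\frac1n\Bigr)(\rho_{n,j}-1)^2\varphi_n\ge\frac{w_n(\{j\})}{n}.
\]
By~\eqref{eq:total}, each of the measures
\[
 \omega_n(I)=\frac12\one_I(0)+\sum_{l=n_0}^nl^{-3}w_l(I)\qquad(n\ge n_0-1)
\]
has total mass at most $1$.

We now choose $S_{n_0},\ldots,S_N$ in turn. Suppose that $\omega_{n-1}$ is known. Call a child $I$ of an $n$-block $J$ \emph{dominant} if
\begin{equation}\label{eq:dominant}
 \omega_{n-1}(I)>n^{-\theta}\max\{\omega_{n-1}(J),\,n^{-14}\}.
\end{equation}
Let $S_n$ consist of the integers $j\in J_N$ that satisfy the following conditions.
\begin{enumerate}[label=(S\arabic*)]
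\item\label{S1} $j\ge(d+1)\ell_n$.
\item\label{S2} For each $n-1\le m\le N$, the integer $j$ lies in the core of its $m$-block.
\item\label{S3} None of $j-\ell_n,\,j-2\ell_n,\ldots,j-d\ell_n$ lies in a dominant $(n-1)$-block.
\end{enumerate}
By induction, $S_n$ depends on $x$ only through $\Delta_{n-1}(x)$, and $w_n$ depends on $x$ only through $\Delta_n(x)$. By~\ref{S2}, the function $h_{n,I}$ is adapted to $I$ whenever $I$ is an $m$-block with $n-1\le m\le N$.

A given scale is ignored by few indices.

\begin{lemma}\label{lem:count}
Let $\tau$ be uniformly distributed on $\{0,\ldots,\ell_{N+1}-1\}$. For every $x\in[0,1)$ and $j\ge0$,
\[
 \mathbb E\sum_{\substack{n_0\le n\le N_1\\ j\ge\ell_{n-1},\ j\notin S_n}}n^{-\varepsilon}\le C+N_1\min\{1,j/\ell_{N+1}\}.
\]
\end{lemma}

\begin{proof}
The probability that $j\notin J_N$ is at most $j/\ell_{N+1}$. At most two indices $n$ satisfy $\ell_{n-1}\le j<(d+1)\ell_n$. Condition~\ref{S2} fails with probability $O(4^{-n})$.

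It remains to fix $\tau$ and consider the indices $n$ for which \ref{S2} holds and \ref{S3} fails. Let $\beta_n$ be the $\omega_n$-measure of the $n$-block containing $j$. The sequence $\beta_n$ is nondecreasing and bounded by $1$. For an index under consideration, the $n$-block containing $j$ has a dominant child that does not contain $j$. By~\eqref{eq:dominant},
\[
 \beta_n\ge n^{-15},\qquad \beta_{n-1}\le(1-n^{-\theta})\beta_n .
\]
Hence at most $1+15Y^\theta\log Y$ such indices satisfy $n\le Y$. Since $\varepsilon=2\theta$, summing over dyadic ranges of $n$ shows that they contribute $O(1)$.
\end{proof}

\subsection{Combining the blocks}
For $n_0\le n\le N$, call an $n$-block $J$ \emph{heavy} if $\omega_n(J)>n^{-14}$, and \emph{light} otherwise. There are at most $n^{14}$ heavy $n$-blocks, and the one containing $0$ is among them.

We attach a kernel $K_J$ on $V$ and an error $\eta(J)$ to each block. For an $(n_0-1)$-block, take $K_J=1$ and $\eta(J)=0$. For a light $n$-block, apply Lemma~\ref{lem:block} to $h_{n_0,J},\ldots,h_{n,J}$ to obtain $K_J$, and take $\eta(J)=\sqrt{a_n}$. For a heavy $n$-block, take
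\[
 K_J=\prod_IK_I\,\widetilde h_{n,I}(y_n),\qquad \eta(J)=\sum_I\bigl(\eta(I)+\sqrt{a_{n-1}}\bigr).
\]
Here $I$ runs over the children of $J$, and $\widetilde h_{n,I}$ is formed with respect to the $(n-1)$-block $I$.

If an $n$-block misses $S_{n_0}\cup\cdots\cup S_n$, then its kernel is $1$. By~\ref{S2}, the first $D$ and the last $D$ children of a heavy block therefore contribute only trivial factors. It follows by induction that $K_J$ is $2^va_n$-regular for every $n$-block $J=[u,v)$. Also,
\begin{equation}\label{eq:eta}
 \eta(J_N)\le\sum_{n\ge n_0}n^{14}\,2^{2n+2}\sqrt{a_{n-1}}\le\log2 .
\end{equation}

For an $n$-block $J$, define
\begin{equation}\label{eq:L}
 L_J=C_1\sum_{m=n_0}^nm^6\sum_B\ \sum_{n_0\le l<l'\le m}\ \prod_{k\in\{l,l'\}}h_{k,J(B)}(y_k)\,\psi\bigl(h_{k,B}(y_k)\bigr),
\end{equation}
where $B$ runs over the light $m$-blocks contained in $J$, and $J(B)$ is the part of $J$ to the left of $B$.

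\begin{lemma}\label{lem:combine}
Let $J=[u,v)$ be an $n$-block, where $n_0-1\le n\le N$. Let $0\le s\le R-3$ be an integer with $\omega_n(J)\le n^{-\theta s}$. Let $Q$ be $n$-admissible, let $X$ be a coset of $V_Q$, and let $\Phi$ be a $2^{u_+}$-regular weight on $X$. If $\deg Q\le s+3$, then
\begin{equation}\label{eq:upper}
 \int_XK_J\Phi\le e^{\eta(J)}\prod_{m\in M}h_{m,J}(y_m)\int_X\Phi .
\end{equation}
If $Q=t^r$ with $r\le s+1$, then
\begin{equation}\label{eq:lower}
 \int_X\Phi\le e^{\eta(J)}\int_XK_J\Phi+e^{2\eta(J)}\int_XL_J\Phi .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=n_0-1$ being trivial. If $J$ is light, then either $v\le0$ and all its factors are trivial, or $u>0$ and Lemma~\ref{lem:block} applies.

Let $J$ be heavy, with children $I_i=[u_i,v_i)$, $1\le i\le q$, in increasing order. Then $s<14/\theta$, so $s+1\le R-3$. Every child satisfies the hypothesis of the lemma with the same $s$. A child that is not dominant satisfies it with $s+1$, since $\omega_{n-1}(I_i)\le n^{-\theta}\omega_n(J)$ by~\eqref{eq:dominant}.

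Assume $\deg Q\le s+3$, and suppose first that $n\notin M$. Put $H_i=\widetilde h_{n,I_i}(y_n)$, with $H_i=1$ for $i>q$, and set
\[
 \Phi_0=\Phi,\qquad \Phi_i'=\Phi_{i-1}H_{i+r},\qquad \Phi_i=\Phi_i'K_{I_i}\qquad(1\le i\le q).
\]
Since $H_1=\cdots=H_r=1$, we have $\Phi_q=K_J\Phi$.

We claim that $\Phi_{i-1}$ is $2^{(u_i)_+}$-regular on $X$, and that $\Phi_i'$ is $2^{(u_i)_+}$-regular on each coset of $V_{tQ}$ in $X$. If $i=1$ or $u_i\le0$, then $\Phi_i'=\Phi_{i-1}=\Phi$ by~\ref{S2} or~\ref{S1}, respectively. Otherwise $u_i>u_+$. Dividing by $\prod_{k\le r}(t-b_k)$ shows that $|p(a_n)|\le Ca_n^r\|p\|$ for $p\in V_Q$, and that $|p(a_n)|\le Ca_n^{r+1}\|p\|$ for $p\in V_{tQ}$. As $v_{k+r}=v_k+r\ell_n$, it follows from~\eqref{eq:minorant} that $H_{k+r}$ is $Ca_{n-1}^22^{v_k}$-regular on $X$, and $Ca_{n-1}^22^{u_k}$-regular on cosets of $V_{tQ}$. The kernel $K_{I_k}$ is $a_{n-1}2^{v_k}$-regular. In both cases the total constant is at most $2^{u_+}+Ca_{n-1}2^{u_i}\le2^{u_i}$, which proves the claim.

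Let $\kappa=\sqrt{a_{n-1}}$. We next show that
\begin{equation}\label{eq:step-a}
 e^{-\kappa}\int_X\Phi_{i-1}\le\int_X\Phi_i'\le e^{\kappa}\int_X\Phi_{i-1}.
\end{equation}
We may assume $H_{i+r}\not\equiv1$, so that $u_i>0$. Cut each line of direction $Q$ in $X$ into the segments on which $y_n$ runs through a coarse interval for $I_{i+r}$. Such an interval has length $2^{-u_i}a_n^ra_{n-1}^D$, and $|Q(a_n)|\ge a_n^ra_{n-1}^2/C$. Hence $\Phi_{i-1}$ varies by a factor $1+O(a_{n-1})$ on each segment. Now~\eqref{eq:step-a} follows from~\eqref{eq:minorant}.

If $H_{i+r}\equiv1$, we apply the induction hypothesis to $I_i$ and $\Phi_i'$ on $X$. If not, then $I_i$ is not dominant by~\ref{S3}, and we apply it on each coset of $V_{tQ}$ in $X$, with $s+1$ in place of $s$. Either way, Fubini's theorem gives
\begin{equation}\label{eq:step-b}
 \int_X\Phi_i\le e^{\eta(I_i)}\prod_{m\in M}h_{m,I_i}(y_m)\int_X\Phi_i' ,
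\end{equation}
and, when $Q=t^r$ with $r\le s+1$,
\begin{equation}\label{eq:step-c}
 \int_X\Phi_i'\le e^{\eta(I_i)}\int_X\Phi_i+e^{2\eta(I_i)}\int_XL_{I_i}\Phi_i' .
\end{equation}
Alternating~\eqref{eq:step-b} and~\eqref{eq:step-a} proves~\eqref{eq:upper} when $n\notin M$.

If $n\in M$, then $\prod_iH_i$ is constant on $X$ and is at most $h_{n,J}(y_n)$. Also, $Q$ is $(n-1)$-admissible, with $a_n$ counted among the roots $b_k$. The weights $\Phi\prod_{k<i}K_{I_k}$ are $2^{(u_i)_+}$-regular as above. Applying the induction hypothesis to $I_q,\ldots,I_1$ in turn gives~\eqref{eq:upper} in this case too.

Finally, let $Q=t^r$ with $r\le s+1$. A term $\Psi$ of $L_{I_i}$ is a nonnegative function of $(y_l,y_{l'})$ for some $l<l'<n$. It is constant on cosets of $V_{Q'}$, where $Q'=t^r(t-a_l)(t-a_{l'})$. This polynomial has degree at most $s+3$, and it has the same value of $r$, so it leads to the same functions $\Phi_i$ and $\Phi_i'$. Using~\eqref{eq:step-a} and~\eqref{eq:step-b} on these cosets, we get
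\[
 \int_X\Psi\Phi_i'\le\exp\Bigl(i\kappa+\sum_{k<i}\eta(I_k)\Bigr)\int_X\Psi\,h_{l,J(I_i)}(y_l)\,h_{l',J(I_i)}(y_{l'})\,\Phi .
\]
As $i$ and $\Psi$ vary, the functions multiplying $\Phi$ on the right are exactly the terms of $L_J$. Now iterate~\eqref{eq:step-a} and~\eqref{eq:step-c} from $i=1$ to $i=q$. The coefficient of $\int_X\Phi_q$ is $e^{\eta(J)}$. A term coming from $I_i$ has coefficient $\exp\bigl(2i\kappa+2\sum_{k\le i}\eta(I_k)\bigr)\le e^{2\eta(J)}$. This proves~\eqref{eq:lower}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}
Let $\Phi$ be the probability density on $V$ proportional to $e^{-\|p-p_0\|}$. Put $F=K_{J_N}\Phi$ and $L=L_{J_N}$; these depend on $x$ and $\tau$. We use Lemma~\ref{lem:combine} for $J_N$ with $s=0$, together with~\eqref{eq:eta}. Taking $Q=t$ with the weights $\Phi$ and $e^{\|p-p_0\|/2}\Phi$, we obtain
\begin{equation}\label{eq:mass}
 1\le2\int_VF+4\int_VL\Phi,\qquad \int_{V\setminus\mathcal B}F\le2^{d+1}e^{-C_0/2}=\frac1{10}.
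\end{equation}
Taking $Q=t(t-a_n)$ and integrating over the cosets, we obtain
\begin{equation}\label{eq:marginal}
 \int_V\one_{E^c}(y_n)\,F\le2\int_V(g_n\one_{E^c})(y_n)\,\Phi\qquad(n_0\le n\le N).
\end{equation}

We first show that $F$ has enough mass. Fix $\tau$, and consider the term of~\eqref{eq:L} indexed by $m$, $B$, and $l<l'$. It has the form $\Psi_l(y_l)\Psi_{l'}(y_{l'})$. As $x$ ranges over a dyadic interval $\Delta$ of length $a_{l'}$, none of $\Psi_k$, $\varphi_k$, and $w_k$ changes, for $k=l,l'$. Since $|y_k-x|\le a_k\|p\|$, we have
\[
 \Phi(p)\le Ce^{-\|p\|/2}\,a_l\varphi_l(y_l)\,a_{l'}\varphi_{l'}(y_{l'}).
\]
Write $p=c_1t+\cdots+c_dt^d$. For fixed $c_2,\ldots,c_d$, the map $(x,c_1)\mapsto(y_l,y_{l'})$ has Jacobian of modulus $a_l-a_{l'}\ge a_l/2$. Therefore~\eqref{eq:psi-w} gives
\[
 \frac1{|\Delta|}\int_\Delta\int_V\Psi_l(y_l)\Psi_{l'}(y_{l'})\,\Phi\,dp\,dx\le Cw_l(B)w_{l'}(B).
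\]
If $B$ is light for some $x\in\Delta$, then $w_l(B)\le m^{-11}$. Moreover, $\sum_Bw_{l'}(B)\le m$ by~\eqref{eq:total}. Hence
\[
 \int_0^1\int_VL\Phi\,dp\,dx\le C\sum_{m\ge n_0}m^6\cdot m^2\cdot m^{-10}\le\frac C{n_0}.
\]
Let $G=\{x\in[0,1):f_j(x)\ge1/2\text{ for all }j\ge0\}$. The dyadic maximal inequality for $[0,1)\setminus E$ gives $|G|\ge1/2$. By~\eqref{eq:mass}, for every $\tau$ we have
\begin{equation}\label{eq:good-mass}
 \int_G\int_{\mathcal B}F\,dp\,dx\ge\frac14-\frac C{n_0}-\frac1{10}\ge\frac1{10}.
\end{equation}

We turn to the right side of~\eqref{eq:marginal}. Let $e_j=(f_{j+1}-f_j)^2/f_j$, with $e_j=0$ where $f_j=0$. Applying~\eqref{eq:entropy} to $f_{j+1}/f_j\in[0,2]$ and telescoping, we find
\begin{equation}\label{eq:energy}
 \sum_{j\ge0}\int_0^1e_j\le4\sum_{j\ge0}\int_0^1(f_{j+1}\log f_{j+1}-f_j\log f_j)=-4|E|\log|E|\le2 .
\end{equation}

Let $\Delta$ be a dyadic interval of length $a_{n-1}$ that meets $G$, and let $\gamma\ge1/2$ be the density of $E$ in it. The set $S_n$ and the function $g_n$ are the same for all $x\in\Delta$. Almost everywhere on $\Delta$,
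\[
 g:=\frac{\one_E+1/n}{\gamma+1/n}=\prod_{j\ge\ell_{n-1}}\rho_{n,j},
\]
and both $g$ and $g_n$ have mean $1$ there. Let $\sum'$ denote summation over $j\ge\ell_{n-1}$ with $j\notin S_n$. The squared Hellinger distance is at most the relative entropy, so bounded convergence and~\eqref{eq:entropy} give
\[
 \int_\Delta(\sqrt g-\sqrt{g_n})^2\le\int_\Delta g\log\frac g{g_n}
 =\sideset{}{'}\sum_j\int_\Delta\frac{f_j+1/n}{\gamma+1/n}\,\rho_{n,j}\log\rho_{n,j}
 \le2\sideset{}{'}\sum_j\int_\Delta e_j .
\]
Since $g\le2/n$ outside $E$, and $g_n\le2g+2(\sqrt g-\sqrt{g_n})^2$, it follows that
\[
 \int_{\Delta\setminus E}g_n\le\frac{4|\Delta|}n+4\sideset{}{'}\sum_j\int_\Delta e_j .
\]
The function $g_n$ has mean $1$ on dyadic intervals of length $a_n$. Its integral over the part of $\Delta+p(a_n)$ outside $\Delta$ is therefore at most $a_n(\|p\|+2)$, and $a_n\le|\Delta|/n$. Summing over $\Delta$ and using~\eqref{eq:marginal}, we conclude that
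\[
 \int_G\int_V\one_{E^c}(y_n)\,F\,dp\,dx\le\frac Cn+8\int_0^1\sideset{}{'}\sum_je_j(x)\,dx,
\]
where the range of the last sum now depends on $x$.

Multiply by $n^{-\varepsilon}$, sum over $n_0\le n\le N_1$, and average over $\tau$. Lemma~\ref{lem:count} and~\eqref{eq:energy} yield
\[
 \mathbb E\int_G\int_V\sum_{n=n_0}^{N_1}n^{-\varepsilon}\one_{E^c}(y_n)\,F\,dp\,dx
 \le C+8N_1\sum_{j\ge0}\min\{1,j/\ell_{N+1}\}\int_0^1e_j .
\]
By dominated convergence, the last term is at most $1$ when $N$ is large enough. In view of~\eqref{eq:good-mass}, some $x\in G$ and $p\in\mathcal B$ satisfy~\eqref{eq:finite}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Composing $P$ with an invertible affine map does not change its degree. By the density theorem and inner regularity, we may therefore assume that $E\subset[0,1]$ is compact and $|E|\ge3/4$.

Let $\mathcal K(N_1)$ be the set of $(x,p)\in[0,1]\times\mathcal B$ that satisfy~\eqref{eq:finite}. Since $E^c$ is open, the left side of~\eqref{eq:finite} is lower semicontinuous, and $\mathcal K(N_1)$ is compact. These sets decrease with $N_1$, and they are nonempty by Proposition~\ref{prop:finite}. Choose $(x,p)$ in their intersection and put $P=x+p$. This polynomial is nonconstant because $0\notin\mathcal B$, and it satisfies~\eqref{eq:main} with $C_\varepsilon=C+n_0$. \qed

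\section{A restriction on the choice of the polynomial}\label{sec3}
The densities used above depend on the fine structure of $E$. Some such dependence is necessary, as the polynomials satisfying~\eqref{eq:main} can form a null set. We show this with periodic holes, in the spirit of the almost everywhere results in~\cite{K97,KM26}.

\begin{proposition}\label{prop:typical}
Let $a_1,a_2,\ldots$ be distinct real numbers, and let $\eta(N)>0$ tend to $0$. There is a compact set $E\subset[0,1]$ with $|E|\ge1/2$ such that, for every $d\ge1$ and almost every polynomial $P$ of degree at most $d$,
\[
 \#\{n\le N:P(a_n)\notin E\}\ge\eta(N)N\qquad\text{for infinitely many }N .
\]
\end{proposition}

\begin{proof}
For $i\ge1$, put $\alpha_i=2^{-i-1}$ and choose $N_i\ge8^i$ with $\eta(N_i)\le\alpha_i/2$. Choose a positive integer $q_i$ with $q_i|a_m-a_n|\ge N_i$ for all $m<n\le N_i$. Let
\[
 U_i=\{y\in\R:q_iy\in(0,\alpha_i)+\Z\},\qquad E=[0,1]\setminus\bigcup_{i\ge1}U_i .
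\]
Then $E$ is compact and $|E|\ge1/2$.

Fix the coefficients of $P$ of degree at least $2$, and let the other two be independent and uniform on intervals of length $1$. Each event $P(a_n)\in U_i$ has probability $\alpha_i$. For $m<n\le N_i$, the difference $q_i(P(a_m)-P(a_n))$ has density at most $1+1/N_i$ modulo $1$. Given this difference, $q_iP(a_n)$ is uniform modulo $1$. So the two events occur together with probability at most $\alpha_i^2(1+1/N_i)$.

Thus $Z_i=\#\{n\le N_i:P(a_n)\in U_i\}$ has mean $\alpha_iN_i$ and variance at most $2\alpha_iN_i$. Chebyshev's inequality gives
\[
 \mathbb P\bigl(Z_i<\eta(N_i)N_i\bigr)\le\frac8{\alpha_iN_i}\le16\cdot4^{-i}.
\]
The Borel--Cantelli lemma and Fubini's theorem finish the proof.
\end{proof}

\end{document}
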